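\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title{Spherical Symmetry of Static Axisymmetric Relativistic Fluid Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a static, axisymmetric, asymptotically flat system of perfect fluid bodies and black holes consists of a single round ball or a single Schwarzschild black hole, provided that the gravitational potential has no ring of local minima. We assume no equation of state, no separation of the bodies, and no bound on the strength of the field. The proof rests on a maximum principle for the Gauss curvature of the conformal orbit space.
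\end{abstract}
\maketitle

\section{The Static Einstein--Euler Equations}

Let $(M,g)$ be a Riemannian three-manifold. We consider a perfect fluid at rest in the spacetime
\[
 \big(\R\times M,\ -V^2dt^2+g\big),
\]
so that its four-velocity is $V^{-1}\pa_t$. We call $V$ the potential. In units with $G=c=1$, the Einstein and Euler equations are
\begin{align}
 V\Ric_g&=\nabla^2V+4\pi(\epsilon-p)V g,\label{int:ric}\\
 \Delta_g V&=4\pi(\epsilon+3p)V,\label{int:lap}\\
 V\,dp&=-(\epsilon+p)\,dV.\label{int:euler}
\end{align}
Here $\epsilon\ge0$ is the energy density and $p\geq 0$ is the pressure. The fluid occupies the bounded open set $\D=\{p>0\}$, whose components are the \emph{bodies}. The set $\D$ is one of the unknowns, and $\epsilon=p=0$ outside it. For a liquid, $\epsilon$ jumps across $\pa\D$, and the Taylor sign condition reads
\begin{equation}
 -\nabla_Np=\frac{\epsilon}{V}\,\nabla_NV>0\quad\text{ on }\pa\D,\label{int:tsc}
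\end{equation}
where $N$ is the outward normal. We allow $M$ to have a boundary on which $V=0$. Its components are black hole horizons.

These are the rest states of the self-gravitating version of the free boundary problem studied by Ginsberg \cite{Gi}. The \emph{fluid ball conjecture} asserts that the only isolated rest states are round balls. It includes the \emph{static $n$-body problem} for fluids, which asks for a proof that two or more bodies cannot hold each other at rest. Since \eqref{int:ric}--\eqref{int:euler} do not refer to an equation of state, both questions make sense without one. We answer them in this generality for axisymmetric solutions in which $V$ has no local minimum off the axis.

\subsection{Previous results}

The local dynamics of a relativistic liquid is by now well understood. The a priori estimates of \cite{Gi} were followed by existence theorems on a fixed background \cite{Ol,GL} and for the coupled Einstein--Euler system \cite{MS,HHM}. Work on longer time scales, such as \cite{FS,HX}, starts from the spherical equilibria, and so it matters whether there are others.

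In Newtonian gravity there are none. This goes back to Lichtenstein \cite{Lic} and is proved by reflecting in planes. A curved spacetime has no such reflections. Avez \cite{Av} and K\"unzle \cite{Ku} obtained spherical symmetry when $|dV|$ is a function of $V$, and Lindblom \cite{Li1} obtained it when $g$ is conformally flat. K\"unzle and Savage \cite{KS} showed that a spherical star cannot be deformed into a non-spherical one with the same mass and equation of state.

The later global results use the positive mass theorem to prove conformal flatness. This was done for uniform density by Lindblom \cite{Li2}, and for equations of state satisfying differential inequalities by Masood-ul-Alam \cite{Ma2}, Beig--Simon \cite{BSi} and Lindblom--Masood-ul-Alam \cite{LM}. The most general statement of this kind is due to Masood-ul-Alam \cite{Ma3}. It needs no symmetry, but it concerns matter governed by one equation of state in which $\epsilon$ is a nondecreasing function of $p$.

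For the static $n$-body problem, M\"uller zum Hagen \cite{Mu} has results for two separated axisymmetric bodies. Beig and Schoen \cite{BSc} exclude bodies separated by a totally geodesic surface. Cederbaum and Galloway \cite{CG} exclude systems of black holes and bodies in which each body is surrounded by its own photon sphere. Black holes alone are excluded by Bunting and Masood-ul-Alam \cite{BM}. Some hypothesis on the position or the material of the bodies is necessary, because Andersson and Schmidt \cite{AS} have constructed two elastic bodies in equilibrium. Finally, there is a long-standing search for material sources of the axisymmetric vacuum metrics of Weyl. See \cite{HDIO}, where a perfect fluid spheroid is found that cannot be matched to any such exterior.

\subsection{The maximum principle}

Suppose that the solution is invariant under rotations about an axis. Let $X$ be the length of the rotational Killing field. Our basic quantity is
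\begin{equation}
 Z=1-|dX|_g^2-\frac{2X}{V}\,\langle dX,dV\rangle_g+8\pi pX^2.\label{int:Z}
\end{equation}
It has a geometric meaning. If we divide $g$ by $X^2$ and pass to the two-dimensional space of orbits, the resulting surface has Gauss curvature $Z-1$. For a spherically symmetric metric this surface is locally the hyperbolic plane, so $Z=0$.

The main point of this paper is that, away from the axis and the critical points of $V$, the function $Z$ satisfies an equation of the form
\begin{equation}
 \dv(a\nabla Z)=a\,\langle B,\nabla Z\rangle,\qquad a>0,\label{int:eq}
\end{equation}
on the orbit space. See Proposition \ref{eqprop}. There is no source and no term of order zero. The coefficients involve only $g$, $V$ and their first derivatives, so the equation holds across jumps in the density. Since $Z$ vanishes on the axis and at infinity, the maximum principle forces $Z\equiv 0$, once we have dealt with the horizons and the critical points.

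\begin{theorem}\label{int:main}
Let $(M,g,V,\epsilon,p)$ be a static, axisymmetric, asymptotically flat solution of \eqref{int:ric}--\eqref{int:euler}, with any finite number of fluid bodies and nondegenerate black holes. Suppose that $V$ has no local minimum off the axis. Then the solution is Minkowski space, the exterior of one Schwarzschild black hole, or one spherically symmetric fluid ball.
\end{theorem}

The precise statement is Theorem \ref{mainthm}. A local minimum of $V$ off the axis would be a whole circle inside the fluid, that is, a ring of high pressure. There is no such ring if, for example, the critical points of $V$ are isolated.

Theorem \ref{int:main} covers bodies or layers made of different materials, densities that are not monotone functions of the pressure, and fluids in the presence of black holes. The bodies may be arbitrarily compact and arbitrarily close together. For a single nondecreasing equation of state without black holes, the conclusion is already contained in \cite{Ma3}. The theorem falls short of the full conjecture: we have not been able to remove either the axial symmetry or the hypothesis on rings.

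The proof uses neither the positive mass theorem nor a spherical comparison solution. The idea of applying the maximum principle to an expression in first derivatives of the solution is classical; see Robinson \cite{Ro} for static metrics and Modica \cite{Mo} for semilinear equations. The argument is also close in spirit to Hopf's theorem on spheres of constant mean curvature \cite{Ho}, which does without reflections at the price of a topological hypothesis. We have not found the equation \eqref{int:eq} in the literature.

\section{Definitions and assumptions}\label{sec:def}

\subsection{The spacetime}

We take $M$ to be $\R^3$ with finitely many open balls removed, possibly none. The balls are centered on the $x^3$-axis and have disjoint closures. This is the topology that one expects from \cite{Ma1,Ga}, and we simply assume it. We write $\A$ for the part of the $x^3$-axis lying in $M$, and
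\[
 \xi=x^1\pa_2-x^2\pa_1,\qquad X=|\xi|_g .
\]
We assume that $g,V,\epsilon,p$ are invariant under the flow of $\xi$. No reflection symmetry is assumed. The potential satisfies
\begin{equation}
 V>0\ \text{ in }M\setminus\pa M,\qquad V=0\ \text{ and }\ dV\ne0\ \text{ on }\pa M,\label{as:hor}
\end{equation}
and at infinity we require only that
\begin{equation}
 |g-\delta|+|V-1|+|x|\big(|\pa g|+|\pa V|\big)\to0\quad\text{ as }|x|\to\infty.\label{as:af}
\end{equation}

The orbit space is $Q=M\cap\{x^2=0,\ x^1\ge0\}$. Its interior $Q^\circ$, obtained by removing the axis and the horizons, is a simply connected planar domain. We identify invariant functions and sets with their images in $Q$.

\subsection{Assumptions on the fluid variables}

The pressure $p\ge0$ is Lipschitz, and $\D=\{p>0\}$ is bounded with $\overline\D\cap\pa M=\emptyset$. The density $\epsilon\geq0$ is bounded and vanishes outside $\D$.

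The fields $g$ and $V$ are locally $C^{1,1}$. There is a compact, invariant, embedded $C^1$ surface $S\subset M\setminus\pa M$, without boundary and possibly disconnected or empty, such that $\pa\D\subset S$ and
\begin{equation}
 V\text{ is locally constant on }S,\qquad dV\neq0\text{ on }S.\label{as:S}
\end{equation}
On $M\setminus S$ all the fields are smooth, up to and including $\pa M$, and \eqref{int:ric}--\eqref{int:euler} hold there.

Thus $S$ consists of the surfaces of the bodies together with any internal interfaces. On the surface of a liquid, the first condition in \eqref{as:S} follows from \eqref{int:euler}, and the second is the Taylor sign condition \eqref{int:tsc}. Gases, for which $\epsilon$ tends to zero at the surface, are also allowed. We assume no relation between $\epsilon$ and $p$.

The last hypothesis is used only in Sections \ref{sec:crit} and \ref{sec:main}:
\begin{equation}
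 V\text{ has no local minimum, strict or not, in }Q^\circ.\label{as:ring}
\end{equation}

\subsection{The potential}

If $V$ is constant, then $\pa M$ and $S$ are empty and $\Ric_g=0$, so the spacetime is Minkowski space. Until Section \ref{sec:main} we assume that $V$ is not constant.

\begin{lemma}\label{potlem}
The function $V$ is not constant on any open set, and $V<1$. For $0<t<1$, the set $\{V>t\}\cap Q^\circ$ is connected.
\end{lemma}

\begin{proof}
Since $\pa\D\subset S$, each component of $M\setminus S$ either lies in $\D$, where $\Delta_gV>0$, or is vacuum. If $V$ were constant on an open set, unique continuation would make it constant on a vacuum component. By \eqref{as:S} the closure of this component cannot meet $S$. The component would then be all of $M$, which we have excluded.

Since $\Delta_gV\ge0$, the strong maximum principle and \eqref{as:hor}--\eqref{as:af} give $V<1$. For the same reason $\{V>t\}$ has no bounded component. It contains the complement of a large ball, so it is connected. Its image in $Q$ is open and connected, and remains connected when the boundary points of $Q$ are removed.
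\end{proof}

\section{The equations on the orbit space}

In the interior of $M$ we use the standard conformal variables
\begin{equation}
 \gamma=V^2g,\qquad U=\log V,\qquad P=\frac{8\pi p}{V^2},\qquad f=\frac{4\pi(\epsilon+3p)}{V^2},\qquad R=|\xi|_\gamma=VX.\label{orb:def}
\end{equation}
Identities involving second derivatives of $g$ or $V$ are understood to hold off $S$, and hence almost everywhere.

\begin{lemma}
We have
\begin{equation}
 \Ric_\gamma=2\,dU\otimes dU-2P\gamma,\qquad \Delta_\gamma U=f,\qquad dP=-2f\,dU.\label{orb:conf}
\end{equation}
\end{lemma}

\begin{proof}
In dimension three, the formula for a conformal change of metric gives
\[
 \Ric_\gamma=\Ric_g-\frac{\nabla^2V}{V}+2\,dU\otimes dU-\frac{\Delta_gV}{V}\,g,
 \qquad \Delta_\gamma U=V^{-3}\Delta_gV.
\]
The first two equations now follow from \eqref{int:ric}--\eqref{int:lap}. For the third, \eqref{int:euler} gives $dP=8\pi V^{-2}(dp-2p\,dU)=-8\pi V^{-2}(\epsilon+3p)\,dU$.
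\end{proof}

Let $h$ be the metric that $\gamma$ induces on the orbit space $Q^\circ$, and let $K$ be its Gauss curvature. From now on, $\nabla$, $\Delta$, $\dv$ and inner products without a subscript refer to $h$. We set
\[
 q=|\nabla U|,\qquad W=q^2+P,\qquad \sigma=\frac{\langle\nabla R,\nabla U\rangle}{R}.
\]

\begin{lemma}\label{orblem}
Off the axis, $\gamma$ is the warped product $h+R^2d\varphi^2$, and on $Q^\circ$,
\begin{align}
 \nabla^2R&=R\,\big(Wh-2\,dU\otimes dU\big),\label{orb:hess}\\
 K&=q^2-P,\label{orb:K}\\
 \Delta U+\sigma&=f.\label{orb:U}
\end{align}
\end{lemma}

\begin{proof}
We first recall the usual argument showing that $\xi$ is orthogonal to surfaces. Write $\gamma=h+R^2(d\varphi+\beta)^2$, where $\beta$ is a one-form on $Q^\circ$, and write $d\beta=F\,dA_h$. Up to sign, the twist $*(\xi^\flat\wedge d\xi^\flat)$ equals $R^3F$. The components $\Ric_\gamma(\xi,w)$ with $w\perp\xi$ vanish exactly when $d(R^3F)=0$, and they do vanish by \eqref{orb:conf}. The twist is continuous, so it is constant. It tends to zero at the axis, so $F=0$. As $Q^\circ$ is simply connected, $\beta$ can be absorbed into $d\varphi$.

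For a warped product, the first equation of \eqref{orb:conf} becomes
\[
 -\frac{\Delta R}{R}=-2P,\qquad Kh-\frac{\nabla^2R}{R}=2\,dU\otimes dU-2Ph.
\]
The trace of the second identity is $2K-2P=2q^2-4P$, which is \eqref{orb:K}. Substituting this back gives \eqref{orb:hess}. Finally, \eqref{orb:U} is the equation $\Delta_\gamma U=f$.
\end{proof}

Expanding $dR=V\,dX+X\,dV$, we see that the function \eqref{int:Z} can be written as
\begin{equation}
 Z=1-|\nabla R|^2+R^2W.\label{orb:Z}
\end{equation}
It is locally Lipschitz on $Q^\circ$. The metric $R^{-2}h$ has curvature $R^2(K+\Delta\log R)=Z-1$, as claimed in the introduction.

\section{The elliptic equation for $Z$}

Where $q>0$, let $\nu=\nabla U/q$, and let $e$ be the unit vector for which $(\nu,e)$ is a positively oriented orthonormal frame. We write $R_\nu=\nu(R)$, $R_e=e(R)$, and
\begin{equation}
 \kappa_1=\dv\nu,\qquad \kappa_2=\frac{R_\nu}{R},\qquad \alpha=\frac{e(q)}{q}.\label{ell:def}
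\end{equation}
Then $\kappa_1$ and $\kappa_2$ are the principal curvatures of the level surfaces of $U$ in $(M,\gamma)$, and
\begin{equation}
 \nabla_e\nu=\kappa_1e,\qquad\nabla_\nu\nu=\alpha e,\qquad \sigma=q\kappa_2.\label{ell:frame}
\end{equation}

\subsection{The interior equation}

\begin{prop}\label{eqprop}
On $Q^\circ$,
\begin{equation}
 dZ=2R^2\Big(\nabla^2U(\nabla U,\cdot)+(\sigma-\Delta U)\,dU\Big).\label{ell:dZ}
\end{equation}
On the open set $Q^\circ\cap\{q>0\}$,
\begin{equation}
 \nabla Z=2R^2q^2\,Y,\qquad\text{ where }\ Y=\alpha e+(\kappa_2-\kappa_1)\nu,\label{ell:Y}
\end{equation}
and the following equation holds in the sense of distributions, in particular across $S$:
\begin{equation}
 \dv\Big(\frac{\nabla Z}{R^2q^2}\Big)=\frac{\langle B,\nabla Z\rangle}{R^2q^2},\qquad B=\frac{R_e\,e-R_\nu\,\nu}{R}.\label{ell:eq}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{orb:hess},
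\[
 d|\nabla R|^2=2RW\,dR-4R^2\sigma\,dU,
\]
and by \eqref{orb:conf} and \eqref{orb:U},
\[
 dW=2\nabla^2U(\nabla U,\cdot)-2(\Delta U+\sigma)\,dU.
\]
When we differentiate \eqref{orb:Z}, the terms $2RW\,dR$ cancel and we obtain \eqref{ell:dZ}. Since $\nabla^2U(\nu,e)=q\alpha$ and $\Delta U=\nabla^2U(\nu,\nu)+q\kappa_1$, the components of \eqref{ell:dZ} are
\[
 dZ(e)=2R^2q^2\alpha,\qquad dZ(\nu)=2R^2q^2(\kappa_2-\kappa_1).
\]
This is \eqref{ell:Y}.

It remains to compute $\dv Y$. Write $Y=Y_0+\kappa_2\nu$, where $Y_0=\alpha e-\kappa_1\nu$. Let $\omega=\langle\nabla\nu,e\rangle$ be the connection form of the frame $(\nu,e)$. By \eqref{ell:frame}, $\iota_{Y_0}dA_h=-\omega$. Locally $\omega=\omega_0+d\vartheta$, where $\omega_0$ is the connection form of a $C^{1,1}$ orthonormal frame and $\vartheta$ is the Lipschitz angle from that frame to $\nu$. Therefore $d\omega=d\omega_0=-K\,dA_h$ in the sense of distributions. By \eqref{orb:K},
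\begin{equation}
 \dv Y_0=K=q^2-P.\label{ell:div1}
\end{equation}
The field $\kappa_2\nu$ is locally Lipschitz, so its divergence can be computed almost everywhere. By \eqref{orb:hess}, $\nabla^2R(\nu,\nu)=R(P-q^2)$. Hence
\begin{equation}
 \dv(\kappa_2\nu)=\nu(\kappa_2)+\kappa_1\kappa_2=(P-q^2)+\frac{\alpha R_e}{R}-\kappa_2^2+\kappa_1\kappa_2.\label{ell:div2}
\end{equation}
The terms $q^2-P$ cancel in the sum of \eqref{ell:div1} and \eqref{ell:div2}, leaving
\[
 \dv Y=\frac{R_e}{R}\,\alpha-\frac{R_\nu}{R}\,(\kappa_2-\kappa_1)=\langle B,Y\rangle .
\]
Together with \eqref{ell:Y}, this is \eqref{ell:eq}.
\end{proof}

\subsection{The axis, infinity and the horizons}

\begin{lemma}\label{bdylem}
The function $Z$ extends continuously to $Q$, vanishes on $\A$, and tends to zero at infinity. It is smooth up to $\pa M\setminus\A$.
\end{lemma}

\begin{proof}
Let $\varrho=((x^1)^2+(x^2)^2)^{1/2}$. Differentiating $X^2=g_{ij}\xi^i\xi^j$ gives
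\[
 dX=X^{-1}g_{ij}\,\xi^i\,d\xi^j+O\big(\varrho\,|\pa g|\big).
\]
The norm of the first term depends continuously on the matrix $g_{ij}$, uniformly in the direction of $\xi$. It equals one when that matrix is invariant under rotations about the axis. This is the case at points of $\A$, and in the limit $|x|\to\infty$. By \eqref{as:af}, it follows that $|dX|_g\to1$ at $\A$ and at infinity. The last two terms of \eqref{int:Z} tend to zero at $\A\setminus\pa M$ and at infinity.

Near $\pa M$ the solution is vacuum. There
\[
 X\langle dX,dV\rangle_g=\nabla_g^2V(\xi,\xi)=V\Ric_g(\xi,\xi),
\]
so that
\[
 Z=1-|dX|_g^2-2\Ric_g(\xi,\xi).
\]
This is smooth up to $\pa M\setminus\A$ and tends to zero at $\pa M\cap\A$.
\end{proof}

\begin{lemma}\label{smplem}
Suppose that $Z$ has a local maximum or minimum at $x_0\in Q\setminus\A$, and that $dV(x_0)\ne0$. Then $Z$ is constant near $x_0$.
\end{lemma}

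\begin{proof}
If $x_0\in Q^\circ$, then near $x_0$ the equation \eqref{ell:eq} is uniformly elliptic with bounded coefficients, and Lemma \ref{app:max} applies.

Suppose that $x_0\in\pa M$. Let $h_0=V^{-2}h$ be the metric that $g$ induces on the orbit space; it is smooth up to $x_0$. For a function $a>0$ and a one-form $b$, the equation $\dv(a\nabla Z)=a\,b(\nabla Z)$ is conformally invariant in two dimensions. In \eqref{ell:eq} we have
\[
 a=\frac{V^2}{X^2|dV|_g^2},\qquad b=\mathcal R(d\log R)=\mathcal R(d\log X)-d\log V,
\]
where $\mathcal R$ reverses the component along $dV$. Thus $d\log a-b=3\,d\log V+b_0$, where $b_0$ is smooth up to $x_0$, and
\[
 \Delta_{h_0}Z+\frac3V\,\langle dV,dZ\rangle_{h_0}+\langle b_0,dZ\rangle_{h_0}=0 .
\]
Choose coordinates $(V,w)$ near $x_0$ with $w$ constant along the gradient lines of $V$. Then $h_0=\lambda^{-2}dV^2+\mu^2dw^2$, where $\lambda,\mu$ are smooth and positive, and the equation takes the form
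\begin{equation}
 \lambda^2\Big(Z_{VV}+\frac3VZ_V\Big)+\mu^{-2}Z_{ww}+b_1Z_V+b_2Z_w=0\label{ell:bessel}
\end{equation}
with $b_1,b_2$ smooth. Multiplying by $V$ shows that $Z_V=0$ when $V=0$.

The expression in parentheses is the radial Laplacian on $\R^4$. Set $\widetilde Z(y,w)=Z(|y|,w)$ for $y\in\R^4$ near zero. Since $Z$ is smooth and $Z_V(0,w)=0$, the function $\widetilde Z$ is $C^2$. By \eqref{ell:bessel}, it solves a uniformly elliptic equation with bounded coefficients and no term of order zero. It has an interior extremum at the point corresponding to $x_0$, so it is constant near that point by Lemma \ref{app:max}.
\end{proof}

We have not yet used \eqref{as:ring}, so the next result holds for every solution in our class.

\begin{prop}\label{maxprop}
If $\sup_QZ>0$, then this supremum is attained at a critical point of $V$ in $Q^\circ$. The same is true of the infimum if $\inf_QZ<0$.
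\end{prop}

\begin{proof}
By Lemma \ref{bdylem}, a nonzero extreme value of $Z$ is attained on a nonempty compact subset $C$ of $Q\setminus\A$. If $C$ contains no critical point of $V$, then it is open by Lemma \ref{smplem}. This is impossible, because $Q\setminus\A$ is connected and not compact. By \eqref{as:hor}, the critical point does not lie on $\pa M$.
\end{proof}

\section{The critical points of the potential}\label{sec:crit}

In this section we assume \eqref{as:ring}. We first show that, in the absence of rings, there are no saddles off the axis either.

\begin{lemma}\label{saddlelem}
Let $x_0\in Q^\circ$ and $t=V(x_0)$. There is no embedded piecewise smooth arc $\Gamma\subset Q^\circ$, having $x_0$ as an interior point, with both of the following properties:
\begin{enumerate}
 \item $V>t$ on $\Gamma\setminus\{x_0\}$;
 \item on each side of $\Gamma$ there are points arbitrarily close to $x_0$ at which $V<t$.
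\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there is such an arc. By Lemma \ref{potlem}, its two halves can be joined by a simple path in $\{V>t\}\cap Q^\circ$. After trimming the path and the arc, we obtain a Jordan curve $J\subset Q^\circ$ which agrees with $\Gamma$ near $x_0$ and on which $V\ge t$. Since $Q^\circ$ is simply connected, the closed disc bounded by $J$ lies in $Q^\circ$. Near $x_0$, one side of $\Gamma$ lies in this disc, so the disc contains a point where $V<t$. The minimum of $V$ over the disc is therefore attained in its interior. This contradicts \eqref{as:ring}.
\end{proof}

Degenerate critical points may remain, but they do not obstruct the maximum principle.

\begin{prop}\label{critprop}
The function $Z$ has no local maximum or minimum at a critical point of $V$ in $Q^\circ$.
\end{prop}

\begin{proof}
Let $x_0\in Q^\circ$ be a critical point. By \eqref{as:S}, $x_0\notin S$, so the solution is smooth near $x_0$.

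Suppose first that $x_0$ lies in the vacuum region. Then $\Delta U+\langle\nabla\log R,\nabla U\rangle=0$ near $x_0$, and $U$ is not constant there by Lemma \ref{potlem}. By Lemma \ref{app:uc}, in normal coordinates the leading term of $U-U(x_0)$ is a nonzero harmonic polynomial of degree $k\geq2$. It is positive on $k$ sectors and negative on the $k$ sectors between them. Short segments of the bisectors of two positive sectors form an arc of the kind excluded by Lemma \ref{saddlelem}. So this case does not occur.

We are left with $x_0\in\D$. Here $\sigma(x_0)=0$, and so $\Delta U(x_0)=f(x_0)>0$ by \eqref{orb:U}. The Hessian of $U$ therefore has a positive eigenvalue. By Lemma \ref{app:morse}, there are coordinates $(x,y)$ centered at $x_0$ in which
\[
 U=U(x_0)+y^2+\phi(x),\qquad \phi(0)=\phi'(0)=0 .
\]
By \eqref{as:ring}, $\phi$ has no local minimum on its interval of definition. It has no strict local maximum at any point $x_1$, since Lemma \ref{saddlelem} would then apply to the arc $\{x=x_1\}$. A continuous function on an interval with no local minimum is either strictly monotone, or first strictly increasing and then strictly decreasing. Hence $\phi$ is strictly monotone. We may assume that $\phi'\ge0$. It follows that $\phi''(0)=0$, so that $\nabla^2U=2\,dy\otimes dy$ at $x_0$.

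On the curve $\{y=0\}$ we have $dU=\phi'(x)\,dx$, and \eqref{ell:dZ} gives
\[
 \frac{d}{dx}Z(x,0)=2R^2\,\phi'(x)\,\Big(\nabla^2U(\nabla x,\pa_x)+\sigma-\Delta U\Big).
\]
At $x_0$ the expression in parentheses equals $-f(x_0)$, so it is negative nearby. Since $\phi'\ge0$ and $\phi'$ does not vanish identically on any interval, $Z(x,0)$ is strictly decreasing near $x=0$. Thus $x_0$ is not a local extremum of $Z$.
\end{proof}

\section{Spherical symmetry of solutions}\label{sec:main}

\begin{theorem}\label{mainthm}
Let $(M,g,V,\epsilon,p)$ satisfy the assumptions of Section \ref{sec:def}, including \eqref{as:ring}. Then exactly one of the following holds.
\begin{enumerate}
 \item The spacetime is Minkowski space.
 \item There is no fluid, $\pa M$ is connected, and the spacetime is the exterior of a Schwarzschild black hole.
 \item $\pa M$ is empty, and there is a point $o\in\A$ such that
 \[
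  g=ds^2+r(s)^2g_{\mathbb S^2}\quad\text{ on }M\setminus\{o\},
 \]
 where $s$ is the distance from $o$. The functions $V$, $p$ and, off $S$, $\epsilon$ depend only on $s$. The fluid region is a ball $\{s<s_1\}$, and the metric outside it is Schwarzschild.
\end{enumerate}
\end{theorem}

\begin{cor}
Under the same assumptions, the total number of bodies and black holes is at most one. Moreover, no Weyl metric outside the Schwarzschild family is the exterior field of such a system.
\end{cor}

The corollary is immediate. For the theorem we may assume that $V$ is not constant. Propositions \ref{maxprop} and \ref{critprop} then give
\begin{equation}
 Z\equiv0.\label{main:zero}
\end{equation}
The rest of the argument is in the spirit of \cite{Av,Ku,Li1}. We give it in full, since we allow several bodies, horizons and degenerate critical points. Let $\mathcal O$ be the set of points of $M\setminus\pa M$ at which $dV\neq0$.

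\begin{lemma}\label{levellem}
Let $\Sigma$ be a connected component of a level set of $V$, and suppose that $\Sigma$ meets $\mathcal O$. Then $\Sigma$ is a compact surface contained in $\mathcal O$, and $|dV|_g$ is constant on it. If $\Sigma$ is not a component of $S$, then it is totally umbilic with constant mean curvature, and it is isometric to the round sphere of radius $\max_\Sigma X$.
\end{lemma}

\begin{proof}
By \eqref{main:zero} and \eqref{ell:Y},
\begin{equation}
 \alpha=0,\qquad\kappa_1=\kappa_2\qquad\text{ on }\mathcal O\setminus(S\cup\A).\label{main:umb}
\end{equation}
The first identity says that the locally Lipschitz function $|dV|_g$ is locally a function of $V$ on $\mathcal O$. The subset of $\Sigma$ on which $|dV|_g$ takes a given positive value is therefore open and closed. So $|dV|_g$ is constant on $\Sigma$, and $\Sigma\subset\mathcal O$. It is compact because $V<1$ and $V\to1$ at infinity.

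If $\Sigma$ is not a component of $S$, then by \eqref{as:S} it is disjoint from $S$ and hence smooth. It meets $\A$ transversally, so $\Sigma\setminus\A$ is connected. By \eqref{main:umb}, $\Sigma$ is umbilic; write $\kappa=\kappa_1=\kappa_2$. Since $\nabla^2R(e,\nu)=0$ by \eqref{orb:hess},
\[
 e(\kappa_2)=(\kappa_1-\kappa_2)\frac{R_e}{R}=0,
\]
and so $\kappa$ is constant on $\Sigma$. The function $W$ is constant on $\Sigma$ as well, because $q$ and $P$ are.

The sectional curvature of $\gamma$ along the tangent planes of $\Sigma$ is $-\nabla^2R(e,e)/R=-W$. By the Gauss equation, $(\Sigma,\gamma)$ has constant curvature $\kappa^2-W$. At a point of $\Sigma$ where $R$ is largest we have $R_e=0$, and there \eqref{main:zero} reads
\[
 R^2(\kappa^2-W)=1.
\]
Since $\Sigma$ is embedded in $\R^3$, it is orientable. Hence $(\Sigma,\gamma)$ is a round sphere of radius $\max_\Sigma R$. The corresponding statements for $g=V^{-2}\gamma$ follow because $V$ and $|dV|_g$ are constant on $\Sigma$.
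\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix a surface $\Sigma_0$ as in Lemma \ref{levellem}. It bounds a compact region of $M$. By the maximum principle, $V\leq V|_{\Sigma_0}$ in this region, so $n=\nabla_gV/|dV|_g$ is the outward normal. The field $n$ is locally Lipschitz on $\mathcal O$, and $|dV|_g$ is locally a function of $V$ there. The flow of $n$ therefore carries $\Sigma_0$ to components $\Sigma_s$ of level sets, for $s$ in a maximal interval $(s_-,s_+)$. Set $r(s)=\max_{\Sigma_s}X$.

Only finitely many of the $\Sigma_s$ lie in $S$. Between them, Lemma \ref{levellem} shows that the flow maps are homotheties of round spheres. By continuity this remains true across $S$. Hence
\begin{equation}
 g=ds^2+r(s)^2g_{\mathbb S^2},\qquad V=V(s)\label{main:metric}
\end{equation}
on the union of the $\Sigma_s$.

We claim that $s_+=\infty$. By \eqref{int:lap}, the flux $4\pi r(s)^2V'(s)$ is nondecreasing, and it is positive. If $s_+$ were finite, the surfaces $\Sigma_s$ with $s\geq0$ would stay in a compact set. Then $r$ would be bounded, and $V'$ would be bounded below by a positive constant. The surfaces would stay in a compact subset of $\mathcal O$, and the flow could be continued. This proves the claim.

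For $s\geq0$, the parameter $s$ is the distance from $\Sigma_0$, so these surfaces fill the whole exterior of $\Sigma_0$. The same reasoning applies to every other choice of $\Sigma_0$. Any two of the resulting families overlap near infinity, and by maximality they coincide. Thus
\[
 \mathcal O=\bigcup_{s>s_-}\Sigma_s .
\]
By \eqref{int:euler}, $p$ is a nonincreasing function of $s$ on $\mathcal O$. By \eqref{int:lap}, $\epsilon$ is a function of $s$ off $S$. The complement $C=M\setminus\mathcal O$ is the decreasing intersection of the compact connected regions enclosed by the $\Sigma_s$. So $C$ is nonempty, compact and connected.

Suppose that $\pa M\neq\emptyset$. By \eqref{as:hor}, each component of $\pa M$ is open and closed in $C$. Hence $C=\pa M$ is a single horizon. The pressure is nonnegative, nonincreasing in $s$, and zero near the horizon, so it vanishes identically and there is no fluid. By \eqref{main:metric} and Birkhoff's theorem, we are in case (2).

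Suppose that $\pa M=\emptyset$. Then $C$ consists of critical points of $V$, and it has empty interior by Lemma \ref{potlem}. Each point of $C$ is therefore a limit of points of $\Sigma_s$ as $s\to s_-$, and so $V$ attains its minimum at every point of $C$. By \eqref{as:ring}, $C\subset\A$. It follows that $r(s)=\max_{\Sigma_s}X\to0$ as $s\to s_-$. The diameter of $\Sigma_s$ then tends to zero, so $C$ is a single point $o$. After a translation, $s$ is the distance from $o$. Since $V$ is not constant, $\D$ is not empty, and since $p$ is nonincreasing, $\D$ is a ball centered at $o$. By Birkhoff's theorem the metric outside $\D$ is Schwarzschild. This is case (3).
\end{proof}

\begin{remark}
The argument shows where the remaining axisymmetric problem lies. By \eqref{ell:dZ}, at a critical point of $V$ in $Q^\circ$ we have $dZ=0$ and
\[
 \nabla^2Z=-2R^2\det(\nabla^2U)\,h .
\]
So $Z$ has a strict local maximum at a nondegenerate ring of minima, and the maximum principle alone cannot exclude such a ring. Any non-spherical solution satisfying the other assumptions of Section \ref{sec:def} must contain a ring of minima of $V$, and by Proposition \ref{maxprop} it attains the maximum of $|Z|$ on a circle of critical points. We do not know whether such solutions exist.
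\end{remark}

\appendix

\section{Maximum principles and local normal forms}

We state the standard results used above. For the first, see \cite[Theorems 3.5 and 8.19]{GT}.

\begin{lemma}\label{app:max}
Let $\Omega\subset\R^n$ be a connected open set. Let $a^{ij}$ be bounded, measurable and uniformly elliptic, and let $b^i$ be bounded and measurable. Suppose that either
\begin{enumerate}
 \item $u$ is locally Lipschitz and $\pa_i(a^{ij}\pa_ju)+b^i\pa_iu\ge0$ in the weak sense, or
 \item $u\in C^2(\Omega)$ and $a^{ij}\pa_i\pa_ju+b^i\pa_iu\geq0$.
\end{enumerate}
If $u$ attains its supremum in $\Omega$, then $u$ is constant.
\end{lemma}

\begin{lemma}\label{app:uc}
Let $u$ solve $\Delta u+\langle b,\nabla u\rangle=0$ on a connected smooth Riemannian manifold, with $b$ smooth. If $u$ is not constant, then at each point $x_0$ the function $u-u(x_0)$ vanishes to finite order. In normal coordinates, its first nonzero Taylor term is a harmonic polynomial.
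\end{lemma}

\begin{proof}
The first statement is Aronszajn's unique continuation theorem \cite{Ar}. The second follows by collecting the terms of lowest degree in the equation.
\end{proof}

The last result is the Morse lemma with a parameter; see \cite[Appendix C.6]{Hor}.

\begin{lemma}\label{app:morse}
Let $u$ be a smooth function on a surface, with a critical point at $x_0$. If the Hessian of $u$ at $x_0$ has a positive eigenvalue, then there are smooth coordinates $(x,y)$ centered at $x_0$ in which $u=u(x_0)+y^2+\phi(x)$, where $\phi$ is smooth and $\phi(0)=\phi'(0)=0$.
\end{lemma}

\end{document}
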